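# A short proof of the sharp area–length inequality for maps omitting three values

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Y. Zhang proved that a nonconstant holomorphic map from the closed unit disc to the sphere, omitting $0,1,\infty$ in the open disc, satisfies $A<h_0L$, and that $h_0=4.0341\ldots$ is best possible. We give a short self-contained proof. The inequality follows from one application of Stokes' theorem, after a primitive of the area form has been corrected by an explicit function on the universal cover of the thrice-punctured sphere.

## 1. Introduction

Give the Riemann sphere $S$ the metric $2|dz|/(1+|z|^2)$, of total area $4\pi$. Let $\Delta$ be the open unit disc. For a holomorphic map $f$ into $S$, put $f^\#=2|f'|/(1+|f|^2)$ and
$$A(f,\Omega)=\iint_\Omega (f^\#)^2\,dx\,dy,\qquad L(f,\gamma)=\int_\gamma f^\#\,|d\zeta| .$$
These are the area and length of the images, counted with multiplicity. As usual, "holomorphic on $\overline\Delta$" means holomorphic on a neighbourhood of $\overline\Delta$. Set
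$$H(\tau)=\frac{\sqrt{1+\tau^2}\,(\pi+\arcsin\tau)}{\operatorname{arccot}\dfrac{\sqrt{1-\tau^2}}{\sqrt{1+\tau^2}}}-\tau,\qquad h_0=\max_{0\le\tau\le1}H(\tau)=4.034159\ldots$$

**Theorem (Zhang [11]).** *Let $f:\overline\Delta\to S$ be nonconstant and holomorphic, with $f(\Delta)\cap\{0,1,\infty\}=\emptyset$. Then*
$$A(f,\Delta)<h_0\,L(f,\partial\Delta).$$
*Moreover, there are such maps $f_n$ with $A(f_n,\Delta)/L(f_n,\partial\Delta)\to h_0$.*

The map $f$ may have critical points, and it may take the values $0,1,\infty$ on $\partial\Delta$.

**Previous work.** Ahlfors [1] proved the inequality with an unspecified constant, and Dufresnoy [3] obtained the constant $12$. Zhang's proof of the sharp result takes more than fifty pages. It approximates the covering surface by polygonal ones, alternately removes nonconvex vertices and branch points, proves that this process ends, decomposes the resulting surfaces, and applies Bernstein's isoperimetric inequality.

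The surgery on branch points was developed further in [9, 2]. In [12], Zhang identified the best constant in Ahlfors' second fundamental theorem for an arbitrary set of $q\ge3$ points, by proving that extremal surfaces exist and analysing them. De Thélin [10] and Duval [4] gave short proofs of Ahlfors' theorem, the latter using Stokes' theorem, but these do not give the sharp constant. I know of no earlier short proof of the sharp inequality.

**What is new.** The contribution is a new proof of the strict inequality, given in Section 3. It uses no polygonal approximation, surgery, isoperimetric inequality or extremal surface, and critical points play no role in it. The constant enters as the root of equation (1) below. No result from the papers above is used.

**Borrowed ideas.** Bounding area by length through a bounded primitive of the area form is the classical calibration argument, or the easy half of the continuous max-flow min-cut theorem [6, 8]. Bounded primitives on universal covers appear in Gromov's work [5]. Formula (5) is McShane's Lipschitz extension [7]. The cuts we make in the sphere and the nearly extremal surfaces are Zhang's [11]. In Section 4 we describe those surfaces by a formula.

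## 2. The constant and the plan

Define $h$ by
$$\int_0^{\pi/2}\sqrt{h^2-\tan^2(t/2)}\;dt=2\pi. \tag{1}$$
The left side is continuous and strictly increasing for $h\ge1$. It is less than $2\pi$ at $h=4$ and greater than $2\pi$ at $h=\sqrt{17}$. So there is a unique root $h\geq 1$, and $h>4$. Put
$$g(t)=\sqrt{h^2-\tan^2(t/2)},\qquad |t|\le\pi/2 .$$
Then $g$ is even, $3<g\le h$, and $g(t)=h$ only for $t=0$.

Substituting $s=\tan(t/2)$ in (1) gives
$$\pi=\int_0^1\frac{\sqrt{h^2-s^2}}{1+s^2}\,ds=\left[\sqrt{1+h^2}\,\arctan\frac{s\sqrt{1+h^2}}{\sqrt{h^2-s^2}}-\arcsin\frac sh\right]_{s=0}^{s=1}.$$
With $\tau=1/h$, this reads
$$\pi+\arcsin\tau=h\sqrt{1+\tau^2}\,\operatorname{arccot}\frac{\sqrt{1-\tau^2}}{\sqrt{1+\tau^2}} .$$
Hence $H(1/h)=h(1+\tau^2)-\tau=h$.

Let $M$ be the supremum of $A(f,\Delta)/L(f,\partial\Delta)$ over the maps $f$ in the Theorem. We shall prove two statements.

**Proposition A.** *Every such $f$ satisfies $A(f,\Delta)<h\,L(f,\partial\Delta)$.*

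**Proposition B.** *$M\ge H(\tau)$ for every $\tau\in[0,1]$.*

Together they give
$$h_0\le M\le h=H(1/h)\le h_0 .$$
So $M=h=h_0$, and the Theorem follows.

## 3. The inequality

The rotation $z\mapsto(1+z)/(1-z)$ of the sphere sends $0,1,\infty$ to $1,\infty,-1$. In this section we may therefore assume that $f$ maps $\Delta$ into $Y=\mathbb C\setminus\{\pm1\}$. Distances, lengths $L(\gamma)$ of paths, and pointwise norms of 1-forms are all spherical.

Write $z=x+iy=\cot(r/2)\,e^{i\theta}$. Then $r$ is the distance from $z$ to $\infty$, and the metric is $dr^2+\sin^2r\,d\theta^2$. The form
$$\alpha=\frac{2(x\,dy-y\,dx)}{1+|z|^2}=(1+\cos r)\,d\theta$$
is smooth on $\mathbb C$. Its differential $d\alpha$ is the spherical area form, and $|\alpha|=|z|$.

For a function $u$ and a piecewise smooth path $\gamma$ from $a$ to $b$, define
$$\delta_u(\gamma)=h\,L(\gamma)-\int_\gamma\alpha-\bigl(u(b)-u(a)\bigr).$$
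This is additive under concatenation of paths, and on closed paths it does not depend on $u$. We shall construct a function $U$ on the universal cover of $Y$ with $\delta_U\ge0$.

### 3.1. One sheet

Divide $Y$ into three simply connected *pieces*:
$$D=\{z\in Y:|z|\le1\},\qquad Q_\pm=\{z\in Y:|z|\ge1,\ \pm\operatorname{Im}z\ge0\}.$$
Glue $Q_+$ and $Q_-$ to $D$ along the two open unit semicircles, but do not glue them to each other. The result $P$ is $Y$ cut along the slits $(-\infty,-1)$ and $(1,\infty)$. It has four *banks*: two upper ones in $Q_+$ and two lower ones in $Q_-$.

**Lemma.** *For each sign $\sigma=\pm1$ there is a continuous function $u=u_\sigma$ on $P$ with the following properties.*

*(a) If $\gamma$ is a smooth path in one piece, then $\delta_u(\gamma)\ge0$. The inequality is strict if $\gamma$ is nonconstant and the piece is $Q_+$ or $D$.*

*(b) Along each bank, $du=\pm g(r)\,dr$ with a constant sign. On both lower banks the sign is $\sigma$.*

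*Proof.* **The piece $Q_-$.** Define $u$, up to an additive constant, by
$$du=\sigma g(r)\,dr-2\,d\theta. \tag{2}$$
Then $\alpha+du=\sigma g(r)\,dr-(1-\cos r)\,d\theta$, so
$$|\alpha+du|^2=g(r)^2+\tan^2(r/2)=h^2 .$$
This gives (a) on $Q_-$. Since $\theta$ is constant on each bank, (2) gives (b) on the lower banks.

**The piece $Q_+$.** Use latitude $\xi$ and longitude $\eta$ with respect to the antipodal points $\pm1$:
$$\frac{z-1}{z+1}=\tan\Bigl(\frac\xi2+\frac\pi4\Bigr)e^{i\eta}.$$
The area form is $\cos\xi\,d\xi\wedge d\eta$, and $|d\xi|=1$. The piece $Q_+$ is given by $|\xi|<\pi/2$, $0\le\eta\le\pi/2$, with the point $\xi=\eta=0$ (that is, $z=\infty$) removed. The form
$$\omega=\bigl(g(\xi)-\eta\cos\xi\bigr)\,d\xi$$
satisfies $d\omega=\cos\xi\,d\xi\wedge d\eta=d\alpha$. Since $Q_+$ is simply connected, we can define $u$ there, up to an additive constant, by
$$\alpha+du=\omega. \tag{3}$$
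On $Q_+$ we have $0<g(\xi)-\eta\cos\xi<h$. Thus $|\alpha+du|<h$, which gives (a) on $Q_+$, including strictness.

Along the upper banks $\alpha$ vanishes and $\eta=0$. Also $\xi=-r$ on the right bank and $\xi=r$ on the left bank. Since $g$ is even, (3) gives (b) on these banks.

**The piece $D$.** Along the unit circle, $\theta$ is arc length and $\alpha=d\theta$. On the upper semicircle, $\eta=\pi/2$ and $\xi=\theta-\pi/2$. So (2) and (3) give $du=m(\theta)\,d\theta$ along the two semicircles, where
$$m(\theta)=\begin{cases}g(\theta-\frac\pi2)-\frac\pi2\sin\theta-1,&0\le\theta\le\pi,\\[2pt]-2,&\pi<\theta<2\pi.\end{cases}$$
On $[0,\pi]$ the function $m$ is continuous and $0<m<h-1$. Also $2<h-1$. Hence
$$K:=\sup|m|<h-1 .$$
By the definition (1) of $h$,
$$\int_0^{2\pi}m(\theta)\,d\theta=(4\pi-\pi-\pi)-2\pi=0. \tag{4}$$
Therefore $v(e^{i\theta})=\int_0^\theta m$ is a continuous function on the whole unit circle. Since this is a great circle, $v$ is $K$-Lipschitz for the spherical distance.

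Choose the two additive constants so that $u=v$ on both semicircles. On $D$ put
$$u(z)=\min_{|w|=1}\bigl(v(w)+K\operatorname{dist}(z,w)\bigr). \tag{5}$$
This function is $K$-Lipschitz and equals $v$ on the semicircles, so $u$ is continuous on $P$. As $|\alpha|\le1$ on $D$, every smooth path $\gamma$ in $D$ satisfies
$$\delta_u(\gamma)\ge(h-1-K)\,L(\gamma).$$
This gives (a) on $D$, including strictness. ∎

### 3.2. Gluing the sheets

Call the four functions $u_\sigma(z)$ and $u_\sigma(-z)$, $\sigma=\pm1$, the *models*. The isometry $z\mapsto-z$ preserves $\alpha$, $r$ and $D$, and it exchanges $Q_+$ and $Q_-$. So every model $u$ has $\delta_u\ge0$ on smooth paths in a piece, and has $du=\pm g(r)\,dr$ along each bank. Moreover:

$(*)$ *For any one bank and any sign $\sigma$, some model has $du=\sigma g(r)\,dr$ along that bank.*

Indeed, take $u_\sigma(z)$ for a lower bank and $u_\sigma(-z)$ for an upper bank.

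Let $X$ be the universal cover of $Y$, with the metric and $\alpha$ pulled back. It is a union of copies of $P$, called *sheets*. Each bank of a sheet is glued to the opposite bank of the same slit in another sheet, and there are no other identifications. The adjacency graph of the sheets is a tree, namely the Cayley graph of the free group $\pi_1(Y)$ on the loops around $1$ and $-1$.

Choose any sheet as the root, and put $U=u_{+1}$ on it. Extend $U$ by induction on the distance from the root. A new sheet meets the sheets already treated in exactly one bank, along which $dU=\pm g(r)\,dr$. By $(*)$, some model plus a constant agrees with $U$ on this bank. Use it to define $U$ on the new sheet.

We obtain a single-valued function $U$ on $X$ such that
$$\delta_U(\gamma)\ge0\quad\text{for every smooth path $\gamma$ in one piece of one sheet.} \tag{6}$$
The inequality is strict if $\gamma$ is nonconstant and lies in the piece $Q_+$ or $D$ of the root.

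### 3.3. Proof of Proposition A

The set $Z=\{\zeta\in\overline\Delta: f(\zeta)\notin Y\}$ is a finite subset of $\partial\Delta$. Since $\overline\Delta\setminus Z$ is convex, $f$ lifts to a map $F:\overline\Delta\setminus Z\to X$.

On a compact circular arc in $\overline\Delta\setminus Z$, each of the real-analytic functions $\operatorname{Im}f$ and $|f|^2-1$ either vanishes identically or has finitely many zeros. So the arc splits into finitely many subarcs, each mapped by $f$ into one piece, and hence by $F$ into one piece of one sheet. By (6),
$$\delta_U(F\circ c)\ge0\quad\text{for every compact circular arc } c\subset\overline\Delta\setminus Z, \tag{7}$$
whichever root is chosen.

Fix a nondegenerate, positively oriented, compact arc $I\subset\partial\Delta\setminus Z$ that $f$ maps into one piece. Replacing $f$ by $-f$ if necessary, we may assume that this piece is $Q_+$ or $D$. Choose as root the sheet whose copy of this piece contains $F(I)$. Since $f$ is nonconstant on $I$, we have $\delta_U(F\circ I)>0$.

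Let $\Delta_\varepsilon$ be $\Delta$ with the closed discs of radius $\varepsilon$ about the points of $Z$ removed. For small $\varepsilon$, its boundary is a closed curve made of finitely many circular arcs, and it contains $I$. Stokes' theorem gives $A(f,\Delta_\varepsilon)=\int_{\partial\Delta_\varepsilon}f^*\alpha$. The path $F\circ\partial\Delta_\varepsilon$ is closed, so by (7),
$$h\,L(f,\partial\Delta_\varepsilon)-A(f,\Delta_\varepsilon)=\delta_U(F\circ\partial\Delta_\varepsilon)\ \ge\ \delta_U(F\circ I)>0 .$$
The lower bound does not depend on $\varepsilon$, and $f^\#$ is bounded on $\overline\Delta$. Letting $\varepsilon\to0$ gives $h\,L(f,\partial\Delta)-A(f,\Delta)>0$. ∎

## 4. Sharpness: proof of Proposition B

We return to the omitted values $0,1,\infty$. We first write down a map with ratio exactly $H(\tau)$ that has a single zero. We then remove the zero by unrolling an annulus around it.

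**A map with one zero.** Fix $\tau\in[0,1]$. Put $\beta=\arcsin\tau$ and $p=2+2\beta/\pi\in[2,3]$. Using the principal power, define
$$k(\zeta)=1-w^p,\qquad w=\frac{1+\zeta}{1-\zeta},\qquad\zeta\in\Delta .$$
The function $k$ omits $1$ and $\infty$. Since $|p\arg w|<2\pi$, it vanishes only at $\zeta=0$. Its spherical derivative
$$k^\#=\frac{p\,|w|^{p-1}|1+w|^2}{1+|1-w^p|^2}$$
tends to $0$ as $w\to0$ or $w\to\infty$, so it extends continuously to $\overline\Delta$.

The argument $\pi+p\arg w$ of $k-1$ ranges over $(-\beta,2\pi+\beta)$. So, up to null sets, $k$ covers the sphere once and the sector $V=\{|\arg(z-1)|<\beta\}$ once more. Its boundary curve consists of the two rays $1+se^{\pm i\beta}$, $s\ge0$. Each has spherical length
$$\ell=\int_0^\infty\frac{2\,ds}{(s+\cos\beta)^2+1+\tau^2}=\frac{2}{\sqrt{1+\tau^2}}\operatorname{arccot}\frac{\sqrt{1-\tau^2}}{\sqrt{1+\tau^2}} .$$

To find the area of $V$, apply Stokes' theorem to $\alpha=2(x\,dy-y\,dx)/(1+|z|^2)$ on $V\cap\{|z|<R\}$ and let $R\to\infty$. The circular arc contributes $4\beta$ in the limit. On the rays $x\,dy-y\,dx=\pm\tau\,ds$, so with the boundary orientation each ray contributes $-\tau\ell$. Thus $V$ has area $4\beta-2\tau\ell$, and
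$$\frac{A(k,\Delta)}{L(k,\partial\Delta)}=\frac{4\pi+4\beta-2\tau\ell}{2\ell}=H(\tau). \tag{8}$$

**Unrolling.** The function $\kappa=k\circ\exp$ is holomorphic in the left half-plane and omits $0,1,\infty$. Let $\Omega$ be a domain bounded by an analytic Jordan curve in this half-plane. A Riemann map $\varphi:\Delta\to\Omega$ extends holomorphically across $\partial\Delta$ by reflection. Hence $\kappa\circ\varphi$ satisfies the hypotheses of the Theorem, and
$$A(\kappa,\Omega)\le M\,L(\kappa,\partial\Omega). \tag{9}$$
Inequality (9) also holds for a rectangle whose closure lies in the half-plane. To see this, exhaust the rectangle by affine images of the convex domains $x^{2j}+y^{2j}<1$. As $j\to\infty$, their boundaries converge in $C^1$ away from the corners, and by convexity the parts near the corners are short. So both sides of (9) converge.

Now let $0<a<b<1$ and $N=\{a<|\zeta|<b\}$. The exponential wraps the rectangle $(\log a,\log b)\times(0,2\pi n)$ exactly $n$ times around $N$. For this rectangle, (9) reads
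$$n\,A(k,N)\le M\bigl(n\,L(k,\partial N)+2L(k,[a,b])\bigr).$$
Divide by $n$ and let $n\to\infty$. Then let $a\to0$ and $b\to1$. Since $k^\#$ is continuous on $\overline\Delta$, we get $A(k,\Delta)\le M\,L(k,\partial\Delta)$. By (8), $M\ge H(\tau)$.

This proves Proposition B and completes the proof of the Theorem. ∎
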